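\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[3D gravity waves above a flat bottom: a short proof]{A short proof of global regularity for the 3D gravity water waves system above a flat bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's theorem that small, smooth, localized $3D$ gravity waves over a flat bottom exist globally, decay at the rate $1/t$, and have a profile that stays bounded in a weighted norm. Like the original proof, ours starts from a previously published energy estimate. The analysis of the profile, which fills the original paper, is replaced by one identity for a corrected scaling vector field. One hypothesis on the data turns out to be unnecessary.
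\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Long gravity waves over a flat bottom all travel at nearly the same speed. Three of them moving in one direction are therefore almost resonant, and the normal form that removes the quadratic terms is singular at low frequencies. Wang \cite{W19} proved that small localized solutions are nevertheless global. His proof runs to about eighty pages. In this paper we show that the weighted estimates at its core can be organized around a bounded ratio, in place of the singular normal form. The case analysis then almost disappears.

\subsection{The system}
With depth and gravity equal to $1$, the fluid occupies $\{(x,y): x\in\R^2,\ -1<y<h(t,x)\}$. The velocity potential $\phi$ is harmonic, satisfies $\p_y\phi=0$ on the bottom, and has trace $\psi$ on the surface. Put $G(h)\psi=(\p_y\phi-\nabla h\cdot\nabla\phi)|_{y=h}$. The equations of motion are
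\begin{equation}\label{ww}
\p_th=G(h)\psi,\qquad \p_t\psi=-h+K,\qquad K:=-\frac12|\nabla\psi|^2+\frac{(G(h)\psi+\nabla h\cdot\nabla\psi)^2}{2(1+|\nabla h|^2)}.
\end{equation}
The dispersion relation is $\Lambda(r)=\sqrt{r\tanh r}$. We write $\Lambda(\xi)$ for $\Lambda(|\xi|)$, and $\Lambda$ for the corresponding multiplier.

\subsection{Previous results}
For the local theory we refer to Lannes \cite{La} and Alazard--Burq--Zuily \cite{ABZ}. In infinite depth, global $3D$ solutions were constructed by Germain--Masmoudi--Shatah \cite{GMS} and Wu \cite{Wu}. The localization of the data was weakened by Zheng \cite{Zh} and recently removed by Ifrim--Pineau--Tataru \cite{IPT}. These works concern deep water, where the quadratic terms have low frequency cancellations that a bottom destroys.

In finite depth, Alvarez-Samaniego and Lannes \cite{AL} proved large time existence. Wang obtained an energy estimate in \cite{W17}, the global theorem for gravity waves in \cite{W19}, and its capillary counterpart in \cite{W20}. We know of no other proof of the theorem of \cite{W19}.

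\subsection{Main result}
Fix an even smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-5/4,5/4]$ and supported in $[-3/2,3/2]$. For $\la\in2^{\mathbb Z}$ let
\[
\chi_\la=\chi(|\cdot|/\la)-\chi(2|\cdot|/\la),\qquad g_\la=P_\la g=\chi_\la(D)g,\qquad \ell_\la=\max\{1,\la^{-1}\}.
\]
For dyadic $R>\ell_\la$ let $\varphi^\la_R=\chi_R$, and for $R=\ell_\la$ let $\varphi_R^\la=\chi(|\cdot|/R)$. With $\alpha=1/10$ and $w_\la=\la^\alpha(1+\la^6)$, the norms of \cite{W19} are
\[
\|g\|_{W^{\gamma,b}}=\sum_\la(\la^\gamma+\la^b)\|g_\la\|_{L^\infty},\qquad
\|g\|_Z=\sup_\la\|g\|_{Z_\la},\qquad \|g\|_{Z_\la}=w_\la\sum_{R\ge\ell_\la}R\|\varphi_R^\la g_\la\|_{L^2}.
\]

\begin{theorem}\label{main}
Let $N_0=1000$ and $\delta\in(0,10^{-9}]$. There is $\bar\ep>0$ such that, if
\begin{equation}\label{data}
\|h_0\|_{H^{N_0+1/2}}+\|\Lambda\psi_0\|_{H^{N_0}}+\|(h_0,\Lambda\psi_0)\|_Z\le\ep_0\le\bar\ep,
\end{equation}
then \eqref{ww} has a unique global solution with data $(h_0,\psi_0)$, and for all $t\geq0$
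\begin{equation}\label{concl}
(1+t)^{-\delta}\|(h,\Lambda\psi)(t)\|_{H^{N_0}}+(1+t)\|(h,\Lambda\psi)(t)\|_{W^{4,2\alpha}}+\|e^{it\Lambda}(h+i\Lambda\psi)(t)\|_Z\lesssim\ep_0 .
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{W19} without the assumption that the Fourier transform of $(h_0,\Lambda\psi_0)$ is small in $L^\infty$. The proof also gives scattering in $H^{900}$.
\end{remark}

\subsection{Summary of the local results}
Our starting point is the same as that of \cite{W19}.

\begin{theorem}[{\cite[Theorem 1.1]{W17}}]\label{energy}
Let $(h_0,\Lambda\psi_0)\in H^{N_0+1/2}\times H^{N_0}$ be sufficiently small in $H^6$. Then \eqref{ww} has a unique local solution with $(h,\Lambda\psi)$ continuous in $H^{N_0}$. There is an energy $E(t)\sim\|(h,\Lambda\psi)(t)\|_{H^{N_0}}^2$ such that, while the solution exists and stays small in $H^6$,
\[
\frac{d}{dt}E\lesssim\big(\|(h,\Lambda\psi)\|_{W^{4,1}}+\|(h,\Lambda\psi)\|_{W^{4,0}}^2\big)E .
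\]
\end{theorem}

In \cite{W17} smallness is required only in a norm weaker than $H^6$. We also use the usual continuation principle of the local theory \cite{ABZ,La}: a small solution extends as long as $E$ stays bounded. Apart from these facts and textbook harmonic analysis, everything is proved below. No result proved in \cite{W19} is assumed.

\begin{remark}
The energy $E$ is built on the good unknown, which in general has half a derivative more than $\psi$; see \cite[\S1.4]{IPT}. We quote the top-order comparison in Theorem \ref{energy} as published, as \cite{W19} does, and have not re-proved it. It serves only to turn the bound $E\lesssim\ep_0^2(1+t)^{2\delta}$ into the first term of \eqref{concl}. That bound, global existence, and the other two terms of \eqref{concl} need only $E(0)\lesssim\ep_0^2$ and $\|(h,\Lambda\psi)\|_{H^{N_0-1}}^2\lesssim E$ in place of the comparison.
\end{remark}

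\subsection{Main ideas of the proof}
The task is to bound the profile $f=e^{it\Lambda}(h+i\Lambda\psi)$ in $Z$. There are three ideas.

First, we replace the weight $x$ by $|D|^{-1}\Gamma$, where $\Gamma$ is the scaling or the rotation vector field. The factor $|D|^{-1}$ is free, because the nonlinearity has a derivative in front. Let $q$ be the quadratic symbol and $\Phi$ its phase. When $\Gamma$ hits $e^{it\Phi}$ it produces $t\,\Gamma\Phi$. Although $1/\Phi$ is singular, \emph{the ratio $a=\Gamma\Phi/\Phi$ is bounded}. So we subtract from $\Gamma f$ the bilinear term with symbol $taq$, for all frequencies and signs at once.

Second, the new cubic terms that carry a factor $t$ have the symbol $2qq'(a'-a)$, where the prime marks the inner interaction. It contains no small divisor, so H\"older's inequality gains a power of any very small or very large frequency. It also vanishes at the space-time resonances. A crude integration by parts, which may lose any power of the frequencies, then suffices.

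Third, we recover the $\ell^1$ sum in the $Z$-norm by interpolating between three $L^2$ moments, only one of which must be estimated with care.

As a result the inputs are never localized in space, angles occur in just one lemma, and the formula for $q$ is never needed.

Several ingredients come from earlier work. The $Z$-norm goes back to Ionescu--Pausader \cite{IP}. The lower bound for $\Phi$ and its dependence on the angle were found in \cite{W19}. The same two vector fields are applied to a profile in \cite{W20}. Comparing derivatives of a phase with the phase itself is the mechanism of Pusateri--Shatah \cite{PS}. Nonlinear corrections of a vector field are used by Ifrim--Tataru \cite{IT}, and ours is a differentiated form of Shatah's normal form \cite{Sh}. Section \ref{seccubic} follows the space-time resonance method of \cite{GMS}.

\subsection{Outline}
Section \ref{secnot} fixes notation and reduces Theorem \ref{main} to a $Z$-norm estimate. Section \ref{secsetup} reduces that estimate to one for the corrected vector fields, which is proved in Sections \ref{seccubic} and \ref{secquad}. Section \ref{secrem} treats the Dirichlet--Neumann operator, and the appendix treats the phases.

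\section{Notation and Some Lemmas}\label{secnot}

\subsection{Notation}
The letters $C$ and $\beta$ denote large and small positive absolute constants, which may change from line to line. We write $\|\cdot\|_p$ for the $L^p$ norm, $\jp{\la}=(1+\la^2)^{1/2}$, $\tilde P_\la=P_{\la/2}+P_\la+P_{2\la}$, and
\[
T=1+t,\qquad \rho=1+|x|/T .
\]
A \emph{dyadic interval} is an interval $J=[t_1,t_2]$ with $1+t_2\le2(1+t_1)$. On $J$ the quantity $T$ is constant up to a factor $2$, and thresholds are defined with $T=1+t_1$. We put $[g]_J=g(t_2)-g(t_1)$. A multiplier $m$ has \emph{size $A$ at frequency $\la$} if $|\p^\gamma m|\lesssim_\gamma A\la^{-|\gamma|}$ for $|\xi|\sim\la$.

\smallskip
\noindent\emph{Moments.} Let $|g|_{\la,s}=w_\la\|(\ell_\la+|x|)^sg_\la\|_2$ for $s=0,1,2$. The $R$-th term of $\|g\|_{Z_\la}$ is at most a constant times $\min\{R|g|_{\la,0},|g|_{\la,1},R^{-1}|g|_{\la,2}\}$. Summing in $R$ gives the second of the inequalities
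\begin{equation}\label{interp}
|g|_{\la,1}+w_\la\|g_\la\|_1\lesssim\|g\|_{Z_\la}\lesssim_\vartheta|g|_{\la,1}^{1-\vartheta}\big(|g|_{\la,0}|g|_{\la,2}\big)^{\vartheta/2},\qquad0<\vartheta\le1 .
\end{equation}
The first follows from the triangle and Cauchy--Schwarz inequalities. If $m$ has size $1$ at frequency $\la$, each $\xi$-derivative of $e^{\pm it\Lambda}m\chi_\la$ costs $T+\ell_\la$. By Plancherel's theorem,
\begin{equation}\label{crude}
|e^{\pm it\Lambda}m(D)g|_{\la,s}\lesssim w_\la(T+\ell_\la)^s\|\rho^sg\|_2,\qquad s=0,1,2 .
\end{equation}

\smallskip
\noindent\emph{Vector fields.} Let $S=-x\cdot\nabla$ and $\Omega=x^\perp\cdot\nabla$, and define
\[
\|g\|_{Y_H}=\sup_{\la\le H}\la^{\alpha-1}\jp\la^7\|g_\la\|_2,\qquad Y=Y_\infty .
\]
Since $\widehat{Sg}=(\xi\cdot\nabla+2)\hat g$ and $\widehat{\Omega g}=\xi^\perp\cdot\nabla\hat g$, we have
\begin{gather}
\sup_{\la\le H/2}|g|_{\la,1}\lesssim\|g\|_{Y_H}+\|Sg\|_{Y_H}+\|\Omega g\|_{Y_H},\label{vf1}\\
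\|g_\la\|_2+\|P_\la Sg\|_2+\|P_\la\Omega g\|_2\lesssim\la^{1-\alpha}\jp\la^{-6}\max_{\la/2\le\la'\le2\la}|g|_{\la',1}.\label{vf2}
\end{gather}

\smallskip
\noindent\emph{Multilinear operators.} Our unknowns are pairs $g=(g^+,g^-)$, on which $e^{it\Lambda}$ acts by $g^\iota\mapsto e^{i\iota t\Lambda}g^\iota$. For $n=2,3$, a symbol $m$ is a function of $\xi_1,\dots,\xi_n$ and of signs $\iota_0,\dots,\iota_n$. With $\xi_0=\xi_1+\dots+\xi_n$ and $\Phi_n=\iota_0\Lambda(\xi_0)-\sum_{j\ge1}\iota_j\Lambda(\xi_j)$, define
\[
\mathcal F\big(I[m](g_1,\dots,g_n)^{\iota_0}\big)(\xi_0)=(2\pi)^{2-2n}\sum_{\iota_1,\dots,\iota_n}\int e^{it\Phi_n}\,m\prod_{j=1}^n\widehat{g_j^{\iota_j}}(\xi_j)\,d\xi_2\cdots d\xi_n .
\]
We write $\Phi=\Phi_2$ and $\Psi=\Phi_3$. On symbols, $S$ and $\Omega$ mean $\sum_{j\ge1}\xi_j\cdot\nabla_{\xi_j}$ and $\sum_{j\ge1}\xi_j^\perp\cdot\nabla_{\xi_j}$. Dilating or rotating all the variables at once gives, for $\Gamma\in\{S,\Omega\}$,
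\begin{equation}\label{leib}
\Gamma I[m](g_1,\dots,g_n)=\sum_jI[m](g_1,\dots,\Gamma g_j,\dots,g_n)+I[\Gamma m+itm\Gamma\Phi_n](g_1,\dots,g_n).
\end{equation}

A \emph{block} is a tuple $\bb=(\la_0,\dots,\la_n)$ of dyadic numbers for which $\chi_\bb=\prod_{j\ge0}\chi_{\la_j}(\xi_j)$ is not identically zero. Its two largest entries are comparable. We set $I_\bb[m]=I[m\chi_\bb]$ and
\[
\bl=\max_j\la_j,\qquad\mu=\min_j\la_j,\qquad\nu=\min\{1,\bl\},\qquad L=\max\{\bl,\mu^{-1}\}.
\]
The norm $\|m\|_{\mathcal S^\infty}=\|\mathcal F^{-1}m\|_1$ is submultiplicative, invariant under linear changes of variables, and dominated by $\|m\|_{H^4}$. Let $\|m\|_\bb$ be the infimum of the $\mathcal S^\infty$ norms of the symbols that agree with $m$ on the support of $\chi_\bb$. By H\"older's inequality,
\begin{equation}\label{holder}
\|e^{-it\Lambda}I_\bb[m](g_1,\dots,g_n)\|_p\lesssim\|m\|_\bb\prod_j\|e^{-it\Lambda}P_{\la_j}g_j\|_{p_j},\qquad\frac1p=\sum_j\frac1{p_j}.
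\end{equation}
For a symbol supported in the block, the same bound holds for $I[m]$, with $\|m\|_{\mathcal S^\infty}$ and $\tilde P_{\la_j}$.

We call $m$ \emph{tame} if each of its derivatives is $O(L^C)$ on each block, with $C$ depending on the order. Then $\|\jp y^2\mathcal F^{-1}(m\chi_\bb)\|_{L^1_y}\lesssim L^C$. Finally, $\sum_\bb L^{-s}<\infty$ for every $s>0$. Taking a geometric mean, we see that
\begin{equation}\label{sum}
0\le X_\bb\lesssim\min\{L^{-1/10},L^CT^{-1/7}\}\quad\Longrightarrow\quad\sum_\bb X_\bb\lesssim T^{-\beta}.
\end{equation}

\subsection{Reduction of the system}
Let $u^\pm=h\pm i\Lambda\psi$, $f=e^{it\Lambda}u$ and $v=(h,\nabla\psi)$. Thus $v$ is obtained from $u$ by multipliers of size $\jp\la^{1/2}$. For a vector $M$ and a scalar $K$ put $\mathcal D(M,K)^\pm=-\nabla\cdot M\pm i\Lambda K$. The multiplier $\mathcal D$ has size $\la$.

\begin{lemma}\label{structure}
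There is $\kappa>0$ such that, if $\|u\|_{H^{30}}\le\kappa$, then \eqref{ww} reads
\begin{equation}\label{eqf}
\p_tf=e^{it\Lambda}\mathcal DF=I[q](f,f)+I[c](f,f,f)+e^{it\Lambda}\mathcal DF_{\ge4}.
\end{equation}
Here $F=\sum_{n\ge2}F_n$, with $F_n$ homogeneous of degree $n$ in $v$, and $F_{\ge n}=\sum_{l\ge n}F_l$. Moreover:

\textup{(i)} $\|F\|_{H^{20}}\lesssim1$. For $n\in\{2,3,4\}$, $2\le p\le8$ and every $1$-Lipschitz weight $\varrho\ge1$,
\[
\|\varrho^nF_{\ge n}\|_p\lesssim\Big(\sum_{|\gamma|\le2}\|\varrho\,\p^\gamma v\|_{np}\Big)^n .
\]

\textup{(ii)} The symbols $m=q,c$ are symmetric and tame, and for $\Gamma\in\{S,\Omega\}$
\[
\|m\|_\bb\lesssim\la_0\prod_{j\ge1}\jp{\la_j}^4,\qquad\|\Gamma m\|_\bb\lesssim\la_0\prod_{j\ge1}\jp{\la_j}^5 .
\]
\end{lemma}

\begin{lemma}\label{cont}
If $u\in C([0,t_*];H^{30})$ is a solution with $\|u\|_{H^{30}}\le\kappa$ and $u(0)\in Z$, then $f$ is Lipschitz from $[0,t_*]$ to $Z$.
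\end{lemma}

Both lemmas are proved in Section \ref{secrem}.

\subsection{Linear decay and division by the phase}
The next two lemmas are proved in the appendix. The first is a standard dispersive bound; compare \cite{GPW}.

\begin{lemma}\label{disp}
We have $\|e^{\pm it\Lambda}g_\la\|_\infty\lesssim\min\{\la^2,\jp\la^2T^{-1}\}\|g_\la\|_1$.
\end{lemma}

\begin{lemma}\label{divide}
Let $\Gamma\in\{S,\Omega\}$ and $a=\Gamma\Phi/\Phi$. The symbols $1/\Phi$ and $a$ are tame, $a$ is bounded, and
\begin{gather}
\|1/\Phi\|_\bb\lesssim\Lambda(\mu)^{-1}\nu^{-3},\qquad\|a\|_\bb\lesssim\nu^{-1},\label{div1}\\
\|I_\bb[am](g_1,g_2)\|_2\lesssim\nu^{-1/2}\|m\|_\bb\,\|e^{-it\Lambda}P_{\la_1}g_1\|_4\,\|e^{-it\Lambda}P_{\la_2}g_2\|_4 .\label{div2}
\end{gather}
\end{lemma}

\subsection{Bootstrap assumption and proof of the main theorem}
We assume that
\begin{equation}\label{boot}
\sup_{0\le t\le t_*}\big(\|f(t)\|_Z+\|f(t)\|_{H^{900}}\big)\le\ep\le\kappa .
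\end{equation}
By \eqref{interp} and Lemma \ref{disp},
\begin{equation}\label{Linf}
\|u_\la\|_\infty\lesssim\ep\la^{-\alpha}\jp\la^{-4}\min\{\la^2,T^{-1}\}.
\end{equation}
Summing in $\la$,
\begin{equation}\label{Wdecay}
\|u\|_{W^{4,1}}+\|u\|_{W^{4,2\alpha}}\lesssim\ep T^{-1},\qquad\|u\|_{W^{4,0}}\lesssim\ep T^{-19/20}.
\end{equation}

\begin{proposition}\label{Zprop}
Under \eqref{boot} there is a decomposition $f=g+B$ such that, for all $t\le t_*$ and all dyadic intervals $J\subset[0,t_*]$,
\[
\|B(t)\|_Z+T^{1/2}\|B(t)\|_2\lesssim\ep^2,\qquad\|[g]_J\|_Z\lesssim\ep^{3/2}T^{-\beta}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\ep=\ep_0^{2/3}$. By Lemma \ref{cont} the norms in \eqref{boot} are continuous in time, and \eqref{boot} holds for small $t_*$. As long as it holds, Theorem \ref{energy} and \eqref{Wdecay} give $E\lesssim\ep_0^2T^{C\ep}$.

Summing Proposition \ref{Zprop} over dyadic intervals gives $\|f\|_Z\lesssim\ep_0$. Since $Z\subset L^2$, the proposition also gives $\|[f]_J\|_2\lesssim\ep_0T^{-\beta}$. We interpolate this with $\|[f]_J\|_{H^{N_0-1}}\lesssim\ep_0T^{C\ep}$. For small $\bar\ep$ the result is $\|[f]_J\|_{H^{900}}\lesssim\ep_0T^{-\beta}$, with a smaller $\beta$.

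Thus \eqref{boot} holds with $C\ep_0$ in place of $\ep$. By continuity the solution is global. The estimate \eqref{concl} follows from the bounds on $E$ and $\|f\|_Z$, and from \eqref{Wdecay} with $\ep$ replaced by $C\ep_0$.
\end{proof}

\section{The Set-up of the $Z$-norm Estimate}\label{secsetup}

In Sections \ref{secsetup}--\ref{secquad} we assume \eqref{boot}.

\subsection{The size of the solution}
We have $\|u_\la\|_2\lesssim\ep\min\{\la^{1-\alpha},\la^{-900}\}$. Interpolation with \eqref{Linf} gives
\begin{equation}\label{Lp}
\|u_\la\|_p\lesssim\ep T^{2/p-1}\la^{2/p-\alpha}\jp\la^{-100},\qquad2\le p\le16 .
\end{equation}
Let $m$ have size $1$ at frequency $\la$. We apply Bernstein's inequality to the last term of the identity
\[
x\,m(D)u_\la^\pm=\pm t\nabla\Lambda(D)m(D)u^\pm_\la+e^{\mp it\Lambda}\big(x\,m(D)f^\pm_\la\big),
\]
and obtain
\begin{equation}\label{wLp}
\|\rho\,m(D)u_\la\|_p\lesssim\|u_\la\|_p+\ep T^{-1}\la^{1-2/p-\alpha}\jp\la^{-6}.
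\end{equation}
For $4\le p\le16$ the right side, multiplied by $\jp\la^{5/2}$, sums in $\la$ to $O(\ep T^{2/p-1})$. So Lemma \ref{structure}(i) gives
\begin{equation}\label{Fbound}
\|\rho^nF_{\ge n}\|_p\lesssim\ep^nT^{2/p-n},\qquad n\in\{2,3,4\},\quad2\le p\le16/n .
\end{equation}
Taking $n=2$ and $p=2,8$, we get in particular
\begin{equation}\label{ft}
\|\p_tf_\la\|_2\lesssim\ep^2\la T^{-1},\qquad\|e^{-it\Lambda}\p_tf_\la\|_\infty\lesssim\ep^2\la^{5/4}T^{-7/4}.
\end{equation}

\subsection{The corrected vector fields}
Fix $\Gamma\in\{S,\Omega\}$, let $a=\Gamma\Phi/\Phi$, and define
\begin{equation}\label{defV}
V=V_\Gamma=\Gamma f-tI[aq](f,f).
\end{equation}
For $\Gamma=\Omega$ we have $a=0$ and there is no correction.

\begin{lemma}\label{corr}
For $m=aq$ and $m=\Gamma q$,
\begin{equation}\label{quadholder}
\|I_\bb[m](f,f)\|_Y\lesssim\ep^2T^{-1}L^{-1/10}.
\end{equation}
\end{lemma}

\begin{proof}
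Put both inputs in $L^4$. By \eqref{div2} or \eqref{holder}, Lemma \ref{structure}(ii) and \eqref{Lp}, the left side is at most
\[
C\ep^2T^{-1}\nu^{-1/2}\la_0^{1/10}(\la_1\la_2)^{2/5}\jp{\bl}^{-80}\le C\ep^2T^{-1}\mu^{1/10}\,\nu^{-1/2}\bl^{4/5}\jp{\bl}^{-80}.\qedhere
\]
\end{proof}

We now apply $\Gamma$ to \eqref{eqf}, use \eqref{leib}, and subtract
\[
\p_t\big(tI[aq](f,f)\big)=I[aq](f,f)+itI[q\Gamma\Phi](f,f)+2tI[aq](\p_tf,f).
\]
The two terms $itI[q\Gamma\Phi](f,f)$ cancel. In $2I[q](\Gamma f,f)$ we substitute $\Gamma f=V+tI[aq](f,f)$, and for $\p_tf$ we substitute \eqref{eqf}. This gives the identity on which the proof rests:
\begin{equation}\label{eqV}
\p_tV=2I[q](V,f)+I[\Gamma q-aq](f,f)+tI[\nn](f,f,f)+\mathcal E,
\end{equation}
where
\begin{gather}
\nn=2\sum_{\iota_*}qq'(a'-a)+ic\,\Gamma\Psi,\label{null}\\
\mathcal E=3I[c](\Gamma f,f,f)+I[\Gamma c](f,f,f)+\Gamma e^{it\Lambda}\mathcal DF_{\ge4}-2tI[aq](e^{it\Lambda}\mathcal DF_{\ge3},f).\label{err}
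\end{gather}
In \eqref{null}, primed symbols belong to the inner interaction $(\xi_1,\xi_2)\mapsto\xi_*=\xi_1+\xi_2$, whose output has the sign $\iota_*$. The unprimed $q$ and $a$ belong to the outer interaction $(\xi_*,\xi_3)\mapsto\xi_0$. In the same notation, $\Psi=\Phi+\Phi'$.

These computations are justified on each block by Lemma \ref{cont}. For a fixed output frequency, the sums over blocks converge absolutely in $L^2$, by Lemma \ref{corr} and the estimates below.

\begin{proposition}\label{Vprop}
Let $J\subset[0,t_*]$ be a dyadic interval and let $H=100\,T^{1/400}$. Then
\[
\|[f]_J\|_{Y_H}+\|[V_S]_J\|_{Y_H}+\|[V_\Omega]_J\|_{Y_H}\lesssim\ep^2T^{-\beta}.
\]
\end{proposition}

The proof is completed in Section \ref{secquad}.

\subsection{Proof of Proposition \ref{Zprop}, given Proposition \ref{Vprop}}
Let $B_\bb=I[m](f,f)$, where $m=\chi_\bb q/(i\Phi)$. By \eqref{leib},
\[
\Gamma B_\bb-tI_\bb[aq](f,f)=I[m](\Gamma f,f)+I[m](f,\Gamma f)+I[\Gamma m](f,f).
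\]
The symbol $m$ is tame. Hence the $L^2\times L^\infty$ estimate, \eqref{vf2} and \eqref{Linf} give, for an absolute constant $C_0$,
\begin{equation}\label{nf}
\|B_\bb\|_Y+\|\Gamma B_\bb-tI_\bb[aq](f,f)\|_Y\lesssim\ep^2L^{C_0}T^{-1}.
\end{equation}
Set $\beta_0=\min\{1/400,1/(2C_0+2)\}$ and define
\[
B(t)=\sum_{\bb:\ L\le T^{\beta_0}}B_\bb(t),\qquad g=f-B .
\]
The jumps of $B$ in time are harmless, since $B$ is never differentiated in $t$. For the blocks in this sum, the right side of \eqref{nf} is at most $\ep^2L^{-1}T^{-1/2}$. Using \eqref{quadholder} for the other blocks, we get
\begin{equation}\label{gV}
\|B\|_2\lesssim\|B\|_Y\lesssim\ep^2T^{-1/2},\qquad\|\Gamma g-V_\Gamma\|_Y=\|tI[aq](f,f)-\Gamma B\|_Y\lesssim\ep^2T^{-\beta}.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{The $Z$-norm of $B$.} Let $L\le T^{\beta_0}$. Only $\la\sim\la_0$ matters. From \eqref{vf1}, \eqref{quadholder} and \eqref{nf} we have $|B_\bb|_{\la,1}\lesssim\ep^2L^{-1/10}$.

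The kernel of $m$ has second moment $O(L^C)$, and $\rho(x)\le(1+|y|)\rho(x-y)$. So \eqref{wLp} with $p=4$ gives $\|\rho^2e^{-it\Lambda}B_\bb\|_2\lesssim\ep^2L^CT^{-1}$. By \eqref{crude},
\begin{equation}\label{Bmom}
|B_\bb|_{\la,0}\lesssim\ep^2L^CT^{-1},\qquad|B_\bb|_{\la,2}\lesssim\ep^2L^CT .
\end{equation}
The powers of $T$ cancel in the product. Thus \eqref{interp} with small $\vartheta$ gives $\|B_\bb\|_Z\lesssim\ep^2L^{-1/20}$, which sums to $\|B\|_Z\lesssim\ep^2$.

\smallskip
\noindent$\bullet$ \emph{The increments of $g$.} By \eqref{eqf}, \eqref{crude} and \eqref{Fbound},
\begin{equation}\label{fmom}
|[f]_J|_{\la,s}\lesssim\ep^2w_\la\la(T+\ell_\la)^s,\qquad s=0,2 .
\end{equation}

Suppose $\la\le H/2$. Proposition \ref{Vprop}, \eqref{gV} and \eqref{vf1} give $|[g]_J|_{\la,1}\lesssim\ep^2T^{-\beta}$. Since $B_\la=0$ unless $\la\gtrsim T^{-\beta_0}$, the bounds \eqref{Bmom} and \eqref{fmom} give $|[g]_J|_{\la,0}\,|[g]_J|_{\la,2}\lesssim\ep^4T^C$. So \eqref{interp} with small $\vartheta$ yields $\|[g]_J\|_{Z_\la}\lesssim\ep^2T^{-\beta}$.

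Suppose $\la>H/2$. Then $g_\la=f_\la$ on $J$, and $|[f]_J|_{\la,0}\lesssim\ep w_\la\la^{-900}$ by \eqref{boot}. Now \eqref{fmom} with $s=2$ and \eqref{interp} with $\vartheta=1$ yield
\[
\|[g]_J\|_{Z_\la}\lesssim\ep^{3/2}T\la^{-440}\lesssim\ep^{3/2}T^{-1/10}.
\]
This proves Proposition \ref{Zprop}.\qed

\section{The Improved Estimate: Cubic and Higher Order Terms}\label{seccubic}

\begin{lemma}\label{errlem}
We have $\|P_\la\mathcal E\|_2\lesssim\ep^3\la\jp\la^5T^{-19/10}$.
\end{lemma}

\begin{proof}
We take the four terms of \eqref{err} in order. By the $L^2\times L^\infty\times L^\infty$ estimate, \eqref{vf2} and \eqref{Wdecay}, the first is $O(\ep^3\la T^{-19/10})$. By the $L^6\times L^6\times L^6$ estimate and \eqref{Lp}, the second is $O(\ep^3\la T^{-2})$. By \eqref{vf2}, \eqref{crude} and \eqref{Fbound}, the third is $O(\ep^4\la^2(T+\ell_\la)T^{-3})=O(\ep^4\la\jp\la T^{-2})$.

For the fourth we use \eqref{div2}, \eqref{Lp} and $\|F_{\ge3}\|_4\lesssim\ep^3T^{-5/2}$. We obtain the bound
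\[
C\ep^4\la T^{-2}\sum_{\la_2}\ \sum_{\la_1\lesssim\la+\la_2}\nu^{-1/2}\la_1\jp{\la_1}^4\la_2^{2/5}\jp{\la_2}^{-96}\lesssim\ep^4\la\jp\la^5T^{-2},
\]
because $\nu\ge\min\{1,\la_1\}$.
\end{proof}

\begin{lemma}\label{cubic}
For every $t\le t_*$ and every dyadic interval $J\subset[0,t_*]$,
\[
\|I[\nn](f,f,f)\|_Y\lesssim\ep^3T^{-2},\qquad\Big\|\int_JtI[\nn](f,f,f)\,dt\Big\|_Y\lesssim\ep^3T^{-\beta}.
\]
\end{lemma}

\begin{proof}
Fix all the signs. Split $\nn$ into the pieces
\[
m=2\chi_\bb\,\chi_{\la_*}(\xi_*)\,qq'(a'-a)\qquad\text{and}\qquad m=i\chi_\bb\,c\,\Gamma\Psi .
\]
For pieces of the first kind we count $\la_*$ among the entries of the block when defining $L$. Then each $m$ is smooth, with derivatives $O(L^C)$, and \eqref{sum} remains valid. It suffices to prove
\begin{equation}\label{two}
\|I[m](f,f,f)\|_Y\lesssim\ep^3T^{-2}L^{-1/10},\qquad\Big\|\int_JtI[m](f,f,f)\,dt\Big\|_2\lesssim\ep^3L^CT^{-1/7}.
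\end{equation}

\smallskip
\noindent$\bullet$ \emph{The first bound.} Put all three inputs in $L^6$. For a piece of the first kind we apply \eqref{holder} twice, with the inner output in $L^3$. By \eqref{div1} and \eqref{Lp} we get the bound
\[
C\ep^3T^{-2}\la_0^{1/10}\jp{\la_0}^7\la_*\jp{\la_*}^4\Big(\frac1\nu+\frac1{\nu'}\Big)\prod_{j=1}^3\la_j^{7/30}\jp{\la_j}^{-96},
\]
where $\nu$ and $\nu'$ belong to the outer and inner blocks. We have $\nu\ge\min\{1,\la_*\}^{9/10}\min\{1,\la_3\}^{1/10}$, and the same holds for $\nu'$ with $\la_1$ in place of $\la_3$. So each of the five frequencies, if small, keeps an exponent of at least $1/10$. Large frequencies are absorbed by the product, since $\la_0,\la_*\lesssim\max_{j\ge1}\la_j$. Pieces of the second kind are handled in the same way, using $\|\Gamma\Psi\|_\bb\lesssim\bl$.

\smallskip
\noindent$\bullet$ \emph{The second bound.} Let $r=T^{-1/7}$. We may assume that $rL^3$ is less than a small absolute constant, since otherwise the first bound implies the second. Put $\zeta_j=\iota_j\xi_j$ and $y=(\zeta_2-\zeta_1,\zeta_3-\zeta_1)$. Write $m=m_0+m_1$, where $m_0=m\chi(|y|/r)$.

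\emph{Away from the space resonances.} For fixed $\xi_0$ and $j=2,3$ we have $\nabla_{\xi_j}\Psi=\nabla\Lambda(\zeta_1)-\nabla\Lambda(\zeta_j)$. By \eqref{A3}, the gradient $\nabla\Psi$ in $(\xi_2,\xi_3)$ satisfies $|\nabla\Psi|\gtrsim L^{-3/2}r$ on the support of $m_1$. We integrate by parts once in $(\xi_2,\xi_3)$, which removes the factor $t$.

The derivatives of $m_1\nabla\Psi/|\nabla\Psi|^2$ of order at most $5$ are $O(L^Cr^{-6})$. So the resulting symbols have $\mathcal S^\infty$ norm $O(L^Cr^{-6})$. At most one profile is differentiated. We put that profile, or any one if there is none, in $L^2$, where it is $O(\ep L^C)$. We put the other two in $L^\infty$. After integration over $J$, the contribution of $m_1$ is $O(\ep^3L^Cr^{-6}T^{-1})=O(\ep^3L^CT^{-1/7})$.

It remains to treat $m_0$. With $d=\iota_1+\iota_2+\iota_3$ we have
\[
\Psi|_{y=0}=\iota_0\Lambda(d\zeta_1)-d\Lambda(\zeta_1).
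\]

\emph{The case $d\ne\iota_0$.} By \eqref{A2}, this quantity has modulus at least $\min\{2\Lambda(\zeta_1),3\Lambda(\zeta_1)-\Lambda(3\zeta_1)\}\gtrsim L^{-3}$. Since $\Psi$ is Lipschitz, $|\Psi|\gtrsim L^{-3}$ on the support of $m_0$. Working in the variables $(\zeta_1,y/r)$, we see that $\|m_0/\Psi\|_{\mathcal S^\infty}\lesssim L^C$. We integrate by parts once in $t$. By the $L^2\times L^\infty\times L^\infty$ estimate and the first bound in \eqref{ft}, every resulting term is $O(\ep^3L^CT^{-1})$.

\emph{The case $d=\iota_0$.} Now $\Psi$ vanishes on $\{y=0\}$. This set is invariant under dilations and rotations, so $\Gamma\Psi$ vanishes on it too. There $\Phi'=-\Phi$ and $\Gamma\Phi'=-\Gamma\Phi$, and therefore $a'=a$. Thus $m=0$ on $\{y=0\}$ for both kinds of pieces. It follows that $m_0$ and its derivatives in $(\zeta_1,y/r)$ are $O(rL^C)$, so that $\|m_0\|_{\mathcal S^\infty}\lesssim rL^C$. By the $L^2\times L^\infty\times L^\infty$ estimate, the contribution of $m_0$ is $O(\ep^3L^Cr)$. This proves \eqref{two}.
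\end{proof}

\section{The Improved Estimate: Quadratic Terms}\label{secquad}

Both quadratic terms in \eqref{eqV} are treated by one integration by parts in time:
\begin{equation}\label{ibp}
\int_JI_\bb[m](V,f)\,dt=\Big[I_\bb\big[\tfrac m{i\Phi}\big](V,f)\Big]_J-\int_J\Big(I_\bb\big[\tfrac m{i\Phi}\big](\p_tV,f)+I_\bb\big[\tfrac m{i\Phi}\big](V,\p_tf)\Big)dt .
\end{equation}
We never need to expand $\p_tV$ or $\p_tf$ in this formula. It is enough to know that
\begin{equation}\label{Vsize}
\|P_\la V\|_2\lesssim\ep\la^{1-\alpha}\jp\la^{-6},\qquad\|P_\la\p_tV\|_2\lesssim\ep\la^{1-\alpha}\jp\la^{6}T^{-19/20}.
\end{equation}
The first bound follows from \eqref{vf2} and Lemma \ref{corr}. Together with \eqref{Wdecay} it gives $\|P_\la I[q](V,f)\|_2\lesssim\ep^2\la T^{-19/20}$. The second bound then follows from \eqref{eqV} and Lemmas \ref{corr}, \ref{errlem} and \ref{cubic}. By \eqref{vf2} and \eqref{ft}, both bounds also hold for $V=f$.

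\begin{lemma}\label{quad}
If $V$ satisfies \eqref{Vsize} on a dyadic interval $J$, and $H=100\,T^{1/400}$, then
\[
\Big\|\int_JI[q](V,f)\,dt\Big\|_{Y_H}\lesssim\ep^2T^{-1/50}.
\]
\end{lemma}

\begin{proof}
Let $X_\bb=\ep^{-2}\|\int_JI_\bb[q](V,f)\,dt\|_Y$. Only blocks with $\la_0\le2H$ matter. We always put the first input in $L^2$ and the second in $L^\infty$.

Since $\|u_{\la_2}\|_\infty\lesssim\ep\la_2^{-899}$, the blocks with $\la_2>H$ contribute $O(TH^{-880})=O(T^{-1})$ in total. On the other blocks $\bl\lesssim H$, and \eqref{Linf} gives
\begin{equation}\label{direct}
X_\bb\lesssim H^7\la_0^\alpha\la_1^{1-\alpha}\la_2^{-\alpha}\min\{1,T\la_2^2\}.
\end{equation}
By \eqref{direct}, the blocks with $\mu<T^{-20}$ contribute $O(T^{-1/2})$ in total. There remain $O(\log^3(2T))$ blocks, so it suffices to show that $X_\bb\lesssim T^{-1/40}$ for each of them.

\smallskip
\noindent\textbf{Case 1:} $\bl\le T^{-0.1}$. Since $\la_2^{-\alpha}\min\{1,T\la_2^2\}\le T^{0.05}$, \eqref{direct} gives $X_\bb\lesssim H^7T^{-0.05}$.

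\smallskip
\noindent\textbf{Case 2:} $\mu\le T^{-0.56}$. If $\la_2=\mu$, \eqref{direct} gives $X_\bb\lesssim H^8T\mu^{1.9}\le H^8T^{-0.064}$. Otherwise $\la_2\sim\bl$, and it gives $X_\bb\lesssim H^8\mu^{0.1}\le H^8T^{-0.056}$.

\smallskip
\noindent\textbf{Case 3:} $\bl>T^{-0.1}$ and $\mu>T^{-0.56}$. We use \eqref{ibp}. By \eqref{div1}, $\|1/\Phi\|_\bb\lesssim H^4\mu^{-1}\bl^{-3}$. With \eqref{Vsize}, \eqref{Linf}, the second bound in \eqref{ft}, and $\la_0^\alpha\la_1^{1-\alpha}\le\bl$, we find
\[
X_\bb\lesssim H^{21}\mu^{-1}\bl^{-2}\big(\mu^{-0.1}T^{-0.95}+\bl^{5/4}T^{-0.75}\big)\le H^{21}\big(T^{-0.134}+T^{-0.115}\big).
\]

Since $H\sim T^{0.0025}$, each of these bounds is $O(T^{-1/40})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Vprop}]
Integrate \eqref{eqV} over $J$. Lemmas \ref{quad}, \ref{cubic} and \ref{errlem} bound the first, third and fourth terms. In the second term each block contributes $O(\ep^2L^{-1/10})$, by Lemma \ref{corr}. It also contributes $O(\ep^2L^CT^{-1})$, by \eqref{ibp} with $V=f$, where we put $\p_tf$ in $L^2$ and use tameness. So \eqref{sum} applies, and the bound for $[V_\Gamma]_J$ follows.

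For $[f]_J$ we write $\p_tf=I[q](f,f)+e^{it\Lambda}\mathcal DF_{\ge3}$, and use Lemma \ref{quad} with $V=f$ together with \eqref{Fbound}.
\end{proof}

\section{Remainder Estimate and the Proof of Lemmas \ref{structure} and \ref{cont}}\label{secrem}

\begin{proof}[Proof of Lemma \ref{structure}]
We flatten the domain in the standard way; see \cite{La}. For $-1<z<0$ put $U=\nabla_{x,z}\big(\phi(x,z+(1+z)h)\big)$. Laplace's equation becomes $\nabla_{x,z}\cdot(1+A)U=0$, where
\[
A=\begin{pmatrix}h\,\mathrm{Id}_2&-(1+z)\nabla h\\[2pt]-(1+z)\nabla h^{\top}&\dfrac{(1+z)^2|\nabla h|^2-h}{1+h}\end{pmatrix}.
\]
Incompressibility gives
\[
G(h)\psi=-\nabla\cdot M,\qquad M=\int_{-1}^h\nabla_x\phi\,dy=\int_{-1}^0\big((1+A)U\big)_{\rm hor}\,dz,
\]
where the subscript denotes the two horizontal components. For $h=0$ the solution is
\[
U_0=\Big(\frac{\cosh((1+z)|D|)}{\cosh|D|}\nabla\psi,\ -\frac{\sinh((1+z)|D|)}{|D|\cosh|D|}\nabla\cdot\nabla\psi\Big),
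\]
and its flux $M_1$ satisfies $-\nabla\cdot M_1=\Lambda^2\psi$. So the first equality in \eqref{eqf} holds with $F=(M-M_1,K)$.

Let $\Pi$ be the orthogonal projection, in $L^2$ of the strip, onto the gradients of $H^1$ functions that vanish at $z=0$. The weak formulation says that $\Pi(1+A)U=0$, $\Pi U_0=0$ and $\Pi(U-U_0)=U-U_0$. Hence $U=U_0-\Pi AU$, and
\begin{equation}\label{neumann}
U=\sum_{j\ge0}(-\Pi A)^jU_0 .
\end{equation}

To compute $\Pi$, let $k_l=(l+\frac12)\pi$ for $l\geq0$. Expand the horizontal components in the basis $\cos(k_l(1+z))$ and the vertical component in the basis $\sin(k_l(1+z))$. On the $l$-th mode, $\Pi$ is the Fourier multiplier that projects $\mathbb C^3$ onto the vector $(i\xi,-k_l)$. Therefore $\Pi$ and the map $\nabla\psi\mapsto U_0$ are multipliers in $x$ with operator-valued symbols $m$, taking values in $L^2_z$, such that
\begin{equation}\label{S0}
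\|\p^\gamma m(\xi)\|\lesssim_\gamma\jp\xi^{-|\gamma|}\qquad\text{for all }\xi\in\R^2 .
\end{equation}

By Mikhlin's theorem for Hilbert spaces \cite[Theorem 6.1.6]{BL}, such multipliers are bounded on $L^p_x$ for $1<p<\infty$. They remain bounded with the weights $\varrho^j$, $j\le4$. Indeed, their kernels are $O(|x|^{-2}\jp x^{-10})$, and $|\varrho^j(x)-\varrho^j(x')|\lesssim|x-x'|\jp{x-x'}^3\varrho^j(x')$. So the commutator with $\varrho^j$ is controlled by an integrable kernel.

Now insert the power series of $(1+h)^{-1}$ and $(1+|\nabla h|^2)^{-1}$ into \eqref{neumann}, $M$ and $K$, and distribute the divergence in $G(h)\psi$ by Leibniz's rule. Then $F_l$ is a sum of at most $C^l$ terms. Each is built from $l$ factors $\p^\gamma v$ with $|\gamma|\le2$ by $O(l)$ operations: products, multiplication by $1+z$, integration in $z$, and the multipliers \eqref{S0}. One or two of the factors come from $\nabla\psi$, and every multiplier acts on an expression that contains such a factor.

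For $l\ge n$ we put $n$ factors, including those coming from $\nabla\psi$, in $L^{np}$ with the weight $\varrho$. We put the others in $L^\infty$, where they are $O(\kappa)$. All multipliers then act on spaces with exponent in $[p,np]$. The series $\sum_lC^l\kappa^{l-n}$ converges, which proves the weighted bound in (i). The bound in $H^{20}$ follows from the same expansion and the product estimate in $H^{20}$.

For (ii), consider $F_2$ and $F_3$ as multilinear forms in $v$. By \eqref{S0} their symbols are smooth everywhere, and each derivative is $O(\prod_j\jp{\xi_j}^2)$. After we cut off to $|\xi_j|\lesssim\jp{\la_j}$, the $H^4$ norm is $O(\prod_j\jp{\la_j}^3)$, and hence so is the $\mathcal S^\infty$ norm. Applying $\Gamma$ costs at most $\max_{j\ge1}\jp{\la_j}$. The symbols $q$ and $c$ are obtained by multiplying by the symbol of $\mathcal D$ and by those of the map $u\mapsto v$, and symmetrizing. These factors have sizes $\la_0$ and $\jp{\la_j}^{1/2}$, and $\Gamma$ preserves sizes.
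\end{proof}

\begin{proof}[Proof of Lemma \ref{cont}]
Let $N=\mathcal DF$. By Lemma \ref{structure}(i), $\|N_\la\|_2\lesssim\la\jp\la^{-20}$. For $R\ge1$ put
\[
\varrho=\min\{1+|x|,R\},\qquad\varrho_\la=\ell_\la+\varrho,\qquad X(t)=\sup_\la w_\la\|\varrho_\la u_\la(t)\|_2 .
\]
By Duhamel's formula, $X$ is bounded on $[0,t_*]$ for each $R$.

We have $\varrho_\la(x)\le(1+\la|x-x'|)\varrho_\la(x')$. So multiplier bounds and Bernstein's inequality at frequency $\la$ hold with the weight $\varrho_\la$, uniformly in $R$. Hence $\sum_{|\gamma|\le2}\|\varrho\,\p^\gamma v\|_4\lesssim X$, and Lemma \ref{structure}(i) gives $\|\varrho^2F\|_2\lesssim X^2$. It follows that $\|\varrho_\la^2N_\la\|_2\lesssim\la\ell_\la^2X^2$, and
\[
w_\la\|\varrho_\la N_\la\|_2\le w_\la\|N_\la\|_2^{1/2}\|\varrho_\la^2N_\la\|_2^{1/2}\lesssim X .
\]
The operator $\Lambda\tilde P_\la$ is self-adjoint, and its kernel has first moment $O(1)$. So its commutator with $\varrho_\la$ is uniformly bounded on $L^2$. The $L^2$ energy inequality for $\varrho_\la u_\la$ now gives $X(t)\le X(0)+C\int_0^tX$.

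By Gronwall's inequality, $X$ is bounded independently of $R$. Letting $R\to\infty$, we find that $\|(1+|x|)^2F\|_2$ is bounded on $[0,t_*]$. Then \eqref{crude} gives $|\p_tf|_{\la,2}\lesssim w_\la\la\ell_\la^2$, with a constant depending on $t_*$ and the data. Also $|\p_tf|_{\la,0}\lesssim w_\la\la\jp\la^{-20}$. By \eqref{interp} with $\vartheta=1$, $\p_tf$ is bounded in $Z$.
\end{proof}

\appendix
\section{Analysis of the Phases}

The function $\Lambda$ extends to a smooth odd function, $\Lambda(r)=r+O(r^3)$ near $0$, and $|\Lambda^{(j)}(r)|\lesssim_j r^{-j}\Lambda(r)$ for $r>0$.

\begin{lemma}
For $0<s\le r$, and for $L^{-1}\lesssim|\zeta|,|\zeta'|\lesssim L$ with $L\geq1$,
\begin{gather}
\Lambda'(r)\sim\jp r^{-1/2},\qquad-\Lambda''(r)\sim r\jp r^{-5/2},\label{A1}\\
\Lambda(r)+\Lambda(s)-\Lambda(r+s)\gtrsim\Lambda(s)\min\{1,r\}^2,\label{A2}\\
|\nabla\Lambda(\zeta)-\nabla\Lambda(\zeta')|\gtrsim L^{-3/2}|\zeta-\zeta'|.\label{A3}
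\end{gather}
\end{lemma}

\begin{proof}
With $\tau=\tanh r$, \eqref{A1} follows from
\[
2\Lambda\Lambda'=\tau+r(1-\tau^2),\qquad-4\Lambda^3\Lambda''=\big(\tau-r(1-\tau^2)\big)^2+4r^2\tau^2(1-\tau^2).
\]
Let $d=(r+s)/2$. Since $\Lambda(r)/r$ decreases, the left side of \eqref{A2} is at least
\[
\Lambda(s)-s\,\frac{\Lambda(2d)}{2d}\ge\Lambda(s)\Big(1-\frac{\Lambda(2d)}{2\Lambda(d)}\Big)=\Lambda(s)\big(1-(1+\tanh^2d)^{-1/2}\big).
\]
For \eqref{A3}, let $\zeta,\zeta'$ have lengths $r,r'$ and make an angle $\theta$. Then
\[
|\nabla\Lambda(\zeta)-\nabla\Lambda(\zeta')|^2=(\Lambda'(r)-\Lambda'(r'))^2+2\Lambda'(r)\Lambda'(r')(1-\cos\theta).
\]
Using \eqref{A1}, compare this term by term with $|\zeta-\zeta'|^2=(r-r')^2+2rr'(1-\cos\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{disp}]
The kernel of $e^{\pm it\Lambda}\tilde P_\la$ is $O(\la^2)$, so we may assume $t\ge1$. If $|x|\ll t\jp\la^{-1/2}$, one radial integration by parts bounds it by $C\la\jp\la^{1/2}/t$.

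Otherwise we integrate in the angle first. The resulting Bessel function has the form $J_0(s)=\operatorname{Re}(e^{is}b(s))$, with $|b(s)|+s|b'(s)|\lesssim s^{-1/2}$. Van der Corput's second derivative test and \eqref{A1} bound the radial integral by
\[
C\la(\la|x|)^{-1/2}\big(t\la\jp\la^{-5/2}\big)^{-1/2}\lesssim\jp\la^{3/2}/t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{divide}]
Since $\Omega\Phi=0$, we take $\Gamma=S$. Relabel $-\xi_0,\xi_1,\xi_2$ as $\eta_1,\eta_2,\eta_3$, with lengths $r_j$ and dyadic sizes $\sigma_j$. We can do this so that $\sigma_2\le\sigma_1$ and, up to an overall sign,
\[
\Phi=\Lambda(r_1)+\Lambda(r_2)\pm\Lambda(r_3),\qquad\eta_1+\eta_2+\eta_3=0 .
\]
We work on the enlarged block $\sigma_j/2\le r_j\le2\sigma_j$. As coordinates we take $\eta_j/\sigma_j$ for two indices, one of which has $\sigma_j\sim\mu$. Call a function \emph{regular} if it and each of its derivatives in these coordinates are bounded uniformly in $\bb$. All three $\eta_j/\sigma_j$ are regular, and so are the $\Lambda(r_j)/\Lambda(\sigma_j)$. The field $S$ preserves regularity, and a regular function $m$ has $\|m\|_\bb\lesssim1$. In each case below $|\Phi|\gtrsim\Lambda(\mu)\nu^2$, which gives tameness.

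\smallskip
\noindent\textbf{Case 1:} the last sign is $+$, or $\sigma_3\le2^{-10}\bl$. Then $\Phi/\Lambda(\bl)$ is regular and bounded below. So $\Lambda(\bl)/\Phi$ and $a$ are regular, and all the claims follow.

\smallskip
In the remaining cases the sign is $-$, $\sigma_1\sim\sigma_3\sim\bl$ and $\sigma_2\sim\mu$. The function $(r_3-r_1)/\mu=(2\eta_1\cdot\eta_2+r_2^2)/(\mu(r_1+r_3))$ is regular, and for any smooth $\Theta$
\begin{equation}\label{mv}
\Theta(r_3)-\Theta(r_1)=(r_3-r_1)\int_0^1\Theta'(r_1+s(r_3-r_1))\,ds .
\end{equation}

\noindent\textbf{Case 2:} $\bl\ge1$. By \eqref{mv} with $\Theta=\Lambda$, the function $\Phi/\Lambda(\mu)$ is regular. By \eqref{A2} it is bounded below. We conclude as in Case 1.

\smallskip
\noindent\textbf{Case 3:} $\bl=\nu<1$. Let $\theta$ be the angle between $\eta_1$ and $\eta_2$. Then
\[
r_1+r_2-r_3=\frac{2r_1r_2(1-\cos\theta)}{r_1+r_2+r_3}.
\]
We apply \eqref{mv} to $\Theta=\Lambda(r)-r$ and to $\Theta=r\Lambda'(r)-\Lambda(r)$, both of which vanish to third order at $0$. This gives regular functions $e_0,e_1,e_2$ such that
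\begin{equation}\label{form}
\Phi=\mu\big((1-\cos\theta)e_0+\nu^2e_1\big),\qquad S\Phi-\Phi=\mu\nu^2e_2 .
\end{equation}
Adding and subtracting $\Lambda(r_1+r_2)$, we get from \eqref{A1} and \eqref{A2} that
\begin{equation}\label{lower}
\Phi\gtrsim\mu(\nu^2+\theta^2).
\end{equation}
In particular $a$ is bounded.

Take a smooth partition of unity on the circle, subordinate to arcs of length at most $\nu$ centered at $O(\nu^{-1})$ equally spaced directions $\omega$. Localize $\eta_1$ near $\omega$ and $\eta_2$ near $\omega'$, and use the linear coordinates $y\in\R^4$ given by
\[
\eta_1=\sigma_1(y_1\omega+\nu y_2\omega^\perp),\qquad\eta_2=\sigma_2(y_3\omega'+\nu y_4\omega'^\perp).
\]
Here $|y|\lesssim1$ and $y_1,y_3\sim1$. Regular functions and the sector cutoffs have bounded $y$-derivatives. The oriented angle between $\eta_1$ and $\eta_2$ differs from that between $\omega$ and $\omega'$ by $\nu$ times a function that is bounded with all its $y$-derivatives. Hence $1-\cos\theta$ and its $y$-derivatives are $O(\nu^2+|\omega-\omega'|^2)$.

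By \eqref{form} and \eqref{lower}, the quotient $\Phi/\big(\mu(\nu^2+|\omega-\omega'|^2)\big)$ is bounded below and has bounded $y$-derivatives. So on this pair of sectors, both $\mu\nu^2/\Phi$ and $a-1=\mu\nu^2e_2/\Phi$ agree with symbols whose $\mathcal S^\infty$ norm is at most a constant times
\[
k_{\omega\omega'}=\frac{\nu^2}{\nu^2+|\omega-\omega'|^2}.
\]
The rows and columns of this matrix have bounded sums. Summing over all pairs therefore costs $O(\nu^{-1})$, which proves \eqref{div1}.

For \eqref{div2} it suffices to treat $a-1$. By duality we must bound a trilinear form in functions $G_1,G_2,G_3$ with frequencies $\eta_1,\eta_2,\eta_3$, measured in $L^{p_j}$, where $(p_1,p_2,p_3)$ is a permutation of $(2,4,4)$. Let $G_j^\omega$ be the part of $G_j$ in the sector $\omega$. The inequality
\[
\big\|\,\|G_j^\omega\|_p\big\|_{\ell^p_\omega}\lesssim\|G_j\|_p
\]
holds for $p=2$ by orthogonality, and for $p=\infty$ because the sector cutoffs on an annulus have uniformly integrable kernels. By interpolation it holds for $p=4$. H\"older's inequality in $\omega$ then gives $\|\,\|G_j^\omega\|_{p_j}\|_{\ell^2_\omega}\lesssim\nu^{-1/4}\|G_j\|_{p_j}$. By Schur's test, the form is at most a constant times
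\[
\|m\|_\bb\sum_{\omega,\omega'}k_{\omega\omega'}\|G_1^\omega\|_{p_1}\|G_2^{\omega'}\|_{p_2}\|G_3\|_{p_3}\lesssim\nu^{-1/2}\|m\|_\bb\prod_{j=1}^3\|G_j\|_{p_j}.\qedhere
\]
\end{proof}

\end{document}
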